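\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\vspace{0.1cm}\noindent\textit{#1}}

\title{External Memory Planar Point Location\\ with Optimal Queries and Fast Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic linear-space data structure for vertical ray shooting among $N$ interior-disjoint segments in external memory. For every constant $0<\epsilon\le1$, it answers queries in $O(\log_B N)$ worst-case I/Os and performs insertions and deletions in $O(1/B^{1-\epsilon})$ amortized I/Os, provided that the block size $B$ is at least a suitable constant power of $\log N$. For these block sizes this proves the conjecture of Iacono, Karsin and Koumoutsos on dynamic planar point location; their structure needs $O(\log_B^2N)$ I/Os per query. More generally, there is an absolute constant $c$ such that for $\log N\le r\le B^{1/c}$ we obtain query cost $O(\log_rN)$ and update cost $O(r^c/B)$. This matches the update--query lower bound for comparison-based dictionaries.
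\end{abstract}

\section{Introduction}

In \emph{dynamic planar point location}, a polygonal subdivision changes by edge insertions and deletions, and a query asks which face contains a given point. The core of the problem is \emph{vertical ray shooting}: maintain a set $S$ of $N$ interior-disjoint segments so that the first segment above a query point can be found quickly. If all segments are horizontal and have the same $x$-range, this is successor search in a dictionary.

We work in the external memory model~\cite{AV88}. Data moves between a disk and an internal memory of $M$ words in blocks of $B$ words, and the cost is the number of transfers, or I/Os. In this model a dictionary can have optimal queries together with updates that cost far less than one I/O. We show that the same holds for ray shooting, unless blocks are very small.

\subsection{Previous Work}

\paragraph{RAM Model.} A long line of work, including~\cite{BJM94,ABG06,CN15}, brought queries and updates close to $O(\log N)$ time. Nekrich~\cite{N21} reached this bound for both operations, in linear space.

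\paragraph{External Memory Model.} Table~\ref{tab} summarizes the known bounds. The first structures~\cite{AABV99,AV04,ABR12} perform $O(\log_BN)$ independent searches per query. Munro and Nekrich~\cite{MN19} coupled these searches by a technique they call weighted telescoping search, and came within a factor $(\log\log_BN)^3$ of the optimal query cost. None of these structures has an update bound below $\log_BN$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Query & Update & Restriction\\ \hline
Agarwal et al.~\cite{AABV99} & $\log_B^2N$ & $\log_B^2N$ & monotone subdivisions\\
Arge, Vahrenhold~\cite{AV04} & $\log_B^2N$ & $\log_B^2N$ & \\
Arge et al.~\cite{ABR12} & $\log_B^2N$ & $\log_BN$ & \\
Munro, Nekrich~\cite{MN19} & $\log_BN(\log\log_BN)^3$ & $\log_BN(\log\log_BN)^2$ & \\
Iacono et al.~\cite{IKK19} & $\log_B^2N$ & $(\log_BN)/B^{1-\epsilon}$ & \\ \hline
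This paper & $\log_BN$ & $1/B^{1-\epsilon}$ & $B\ge(2\log N)^{c/\epsilon}$\\ \hline
\end{tabular}
\caption{Asymptotic I/O bounds of linear-space structures. The update column gives the larger of the amortized insertion and deletion bounds.}
\label{tab}
\end{table}

\paragraph{Fast Updates in External Memory.} Using buffers~\cite{A03}, Brodal and Fagerberg~\cite{BF03} obtained a dictionary with query cost $O(\log_BN)$ and update cost $O((\log_BN)/B^{1-\epsilon})$. They also proved a lower bound for comparison-based dictionaries: if $N\ge M^2$, $\delta=O(B/\log^3N)$, and $N$ insertions take at most $\delta N/B$ I/Os, then some query takes $\Omega(\log_{\delta\log^2N}(N/M))$ I/Os.

Iacono, Karsin and Koumoutsos~\cite{IKK19} achieved the same update bound for ray shooting, with query cost $O(\log_B^2N)$. They asked whether their updates can be combined with the queries of~\cite{MN19}, and conjectured that they can even be combined with $O(\log_BN)$ queries. We know of no later improvement. Buffering has since been combined with partial persistence for one-dimensional search~\cite{BRS25}.

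\subsection{Our Results}

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $r\ge2$ be an integer such that $\log N\le r\le B^{1/c}$ holds throughout. Then $N$ interior-disjoint segments can be maintained deterministically in $O(N)$ words, so that a vertical ray-shooting query takes $O(\log_rN)$ I/Os in the worst case, and an insertion or deletion takes $O(r^c/B)$ amortized I/Os. The structure can be built in $O(r^cN/B)$ I/Os.
\end{theorem}

Taking $r=\lfloor B^{\epsilon/c}\rfloor$ gives the conjectured bounds.

\begin{corollary}\label{cor}
Let $0<\epsilon\le1$ and $B\ge(2\log N)^{c/\epsilon}$. There is a linear-space structure with worst-case query cost $O(\epsilon^{-1}\log_BN)$ and amortized update cost $O(1/B^{1-\epsilon})$.
\end{corollary}

Point location in connected subdivisions with faces of constant size follows by the same reduction as in~\cite{IKK19}. For $N\ge M^2$, no comparison-based structure with the update cost of Theorem~\ref{thm:main} has asymptotically faster queries, even in one dimension. If $r^c\le B/\log^3N$, this is the bound of~\cite{BF03} with $\delta=\Theta(r^c)$. Otherwise $r=B^{\Omega(1)}$, and it is the usual $\Omega(\log_BN)$ bound for searching. We do not settle the conjecture for block sizes below the threshold of Corollary~\ref{cor}.

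Throughout, $\Ot(\cdot)$ hides a factor $r^{O(1)}$ whose exponent is an absolute constant. Our main auxiliary structure has the desired speed, but uses slightly too much space.

\begin{theorem}[Snapshot structure]\label{thm:snap}
Let $r\ge\log N$, and let $b$ be an integer with $1\le b\le B/r^6$. Let $X$ be a dynamic set of disjoint segments whose initial size plus number of operations is at most $n\le N/4$. A deletion may name an arbitrary segment, and has no effect if that segment is absent. Then $X$ can be maintained in $\Ot(n+b)$ words, with $\Ot(n/b+1)$ I/Os in total, so that a ray-shooting query takes $O(\log_rN)$ I/Os in the worst case.
\end{theorem}

The snapshot structure is a segment tree. As in fractional cascading~\cite{CG86}, each slab is divided into cells that meet few cells of the parent slab. As in~\cite{MN19}, cells have weights that make the search costs telescope. The difficulty is that one change can affect the weights of exponentially many cells higher up. We do not propagate such changes. A cell that has seen few updates keeps its pointers to \emph{old versions} of the structures below it, and the query reads the missed updates on its way. We create versions by path copying~\cite{DSST89}, on the schedule of the logarithmic method~\cite{BS80}. All versions in use therefore date from $O(\log N)$ moments. This bounds the in-degrees in the graph of versions, and the in-degrees in turn bound the weights.

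To reach linear space, we pack most segments into blocks and keep only the longest segments of each block in a snapshot structure. Representing a block by its longest segments is an idea from~\cite{BJM94}; see also~\cite{ABG06}. A second snapshot structure tells the query about deletions that have not yet reached their blocks.

Section~\ref{sec:overall} proves Theorem~\ref{thm:main} from the snapshot structure. Section~\ref{sec:snap} builds that structure on a fixed tree of slabs, and Section~\ref{sec:restructure} lets the tree change.

\subsection{Notation and Preliminaries}

\paragraph{External Memory Model.} A segment occupies $O(1)$ words. As in~\cite{IKK19}, we assume $M\ge B^2$. We also assume $N>B$, since a smaller set can stay in memory. Then $r\ge\log N\ge c$, so we may suppose that $r$ exceeds any fixed constant. Sorting $K\le N^{O(1)}$ items costs $\Ot(1+K/B)$ I/Os. Records smaller than a block are packed consecutively.

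\paragraph{Ray-shooting Queries.} Segments are open and not vertical. We shorten the input segments symbolically, so that segments present at the same time have disjoint closures and distinct endpoint $x$-coordinates. Query points are symbolically perturbed into general position. We use the following result of Arge, Vengroff and Vitter~\cite{AVV07}: in $O((K/B)\log_{M/B}(K/B))$ I/Os, $K$ disjoint segments can be put in a total order that agrees with their bottom-to-top order on every vertical line.

\paragraph{Slab Trees.} A \emph{slab} is an open vertical strip, possibly unbounded. A segment \emph{spans} a slab if its $x$-range contains that of the slab. In a \emph{slab tree}, the root is the plane, and the children of a node are obtained by cutting it along vertical lines. The degree is at most $r^2$. The childless nodes, called \emph{bottom slabs}, all have depth $h$, where $h=O(\log_rN)$ and $h\le r$.

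A segment $s$ is \emph{local} to a node $v$ if it meets $v$ and does not span the parent of $v$. Every segment is local to the root. We say that $v$ \emph{owns} $s$ if $s$ is local to $v$ and spans $v$. A segment local to a non-root node is local to its parent and has an endpoint inside that parent. Hence each segment is local to at most $2r^2h+1$ nodes. The \emph{reference point} of $s$ in $v$ is the midpoint of $s\cap v$. All segments spanning $v$ have their reference points on one vertical line.

\section{Overall Structure}\label{sec:overall}

We now prove Theorem~\ref{thm:main}. Besides Theorem~\ref{thm:snap}, we need the following description of the snapshot structure on a fixed tree. It is proved in Section~\ref{sec:snap}.

\begin{lemma}\label{lem:fixed}
In the setting of Theorem~\ref{thm:snap}, let $\cT$ be a slab tree with $O(N)$ nodes, no bottom slab of which ever contains more than $rb$ endpoints of $X$. Then $X$ can be maintained in $\Ot(n+b|\cT|)$ words, with $\Ot(n/b+|\cT|)$ I/Os in total.

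The structure creates $\Ot(n/b+|\cT|)$ records called \emph{leaves}. A leaf belongs to a node $v$ and has a \emph{window}. This is the part of $v$ between two segments that span $v$ and have belonged to $X$; the lower one is included, and either may be missing. The leaf lists the $O(r^2b)$ segments that are in $X$ at its creation, are owned by $v$, and have their reference point in the window. It has room for $O(r^2b)$ further words.

Let $v_0,\dots,v_h$ be the nodes containing a point $q$. A query for $q$ takes $O(\log_rN)$ I/Os and reads one leaf $\gamma_i$ of each $v_i$. If a vertical segment or ray $I$ goes up from $q$ and meets at most $b$ segments of $X$, then:
\begin{enumerate}[(a)]\itemsep0pt
\item $I$ lies in the window of every $\gamma_i$.
\item The query determines the segments of $X$ that meet $I$.
\item Suppose that $s$ meets $I$, is local to $v_i$, and is disjoint from every segment that was ever in $X$. If a deletion of $s$ was issued after the creation of $\gamma_i$, then the query sees a deletion of $s$.
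\end{enumerate}
\end{lemma}

Let $a\ge6$ be a constant to be fixed below, let $c\ge2a+2$, and put
\[
b=\lfloor B/r^a\rfloor,\qquad k=\lfloor b/(2r^2)\rfloor .
\]
We work in phases and rebuild everything between phases. The segments present at the start of a phase are its \emph{base} segments, and in this section $N$ is their number. The phase lasts for $U=\lfloor N/r^{2a+2}\rfloor$ updates.

\paragraph{The Data Structure.} Build a slab tree $\cT$ of degree at most $r$ with $O(N/B)$ nodes. Its boundaries avoid the base endpoints, and each bottom slab contains at most $B$ of them. There are five components.

\step{End lists.} A bottom slab $v$ has a list $E_v$ of the base segments with an endpoint in $v$.

\step{Groups.} The \emph{color} of a base segment $s$ is the lowest node $u$ that contains $s$. If $u$ is internal, the \emph{line} of $s$ is the leftmost boundary between children of $u$ that $s$ crosses. This line is interior only to $u$ and its ancestors. Thus every node spanned by $s$ lies on one side of it.

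For each internal node, put the segments of that color in the total order of~\cite{AVV07}. Cut this sequence into \emph{groups} of $B$ consecutive segments, the last one possibly smaller. There are $O(N/B)$ groups. Among the members of a group that have a given line, the $k$ reaching farthest left and the $k$ reaching farthest right are \emph{guards}. If there are fewer than $k$ such members, all are guards. During the phase, members of groups and end lists get \emph{marked} as deleted, and groups may be \emph{evicted}.

\step{The structure $\cX$.} A base segment is \emph{implicit} if it has not been deleted in this phase, is not a guard, and is not in an evicted group. All other segments of $S$ are kept in an instance $\cX$ of Theorem~\ref{thm:snap}.

\step{The structure $\cD$.} For each group and line, take the non-guard with that line which reaches farthest left. Keep the part of it that spans bottom slabs to the left of the line. Do the same on the right. The nonempty parts obtained are the \emph{sentinels} of the group, and they inherit its color. We represent each sentinel by $k$ parallel \emph{copies}, infinitesimally above it. Copies are disjoint from each other and from all base segments, and have no endpoint inside a bottom slab. The copies belonging to non-evicted groups are kept in an instance $\cD$ of Lemma~\ref{lem:fixed} on $\cT$. Each carries the address of its group.

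\step{The delivery tree.} This is a static search tree that takes a deletion to its group. It follows $\cT$ down to the color of the segment, branches on its line, and then does a binary search by the height at which the segment crosses that line. Among the segments with a given line, each group is contiguous in this order. Hence at most $r$ paths lead to a group, and the tree has $O(rN/B)$ nodes, degree $O(r)$ and depth $O(\log N)$. Two more copies of each deletion follow $\cT$ to the end lists of its endpoints.

Each node has a buffer for $\lfloor k/r^3\rfloor$ deletions, which is emptied into the children when it fills. On arrival, a deletion marks its segment if the segment is there. To \emph{synchronize} a group or end list, we empty the buffers on its paths from the top down. This costs $\Ot(1)$ I/Os, apart from emptying buffers that become full, and afterwards all its deleted members are marked.

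\paragraph{Insertions.} A new segment is inserted into $\cX$.

\paragraph{Deletions.} A deletion is sent to $\cX$, to the delivery tree, and to $\cD$, in this order. It does not change the set stored in $\cD$; we send it there only to use Lemma~\ref{lem:fixed}(c).

Once a group has at least $k/2$ marked members, we evict it. We synchronize it, insert its unmarked non-guards into $\cX$, and delete its copies from $\cD$, one sentinel after another. Evictions are queued, and all of them are completed before the update ends. The buffers on the paths to a group hold $O(r\log N\cdot k/r^3)\le k/2$ deletions. So at query time, \emph{every non-evicted group has fewer than $k$ deleted members}.

Whenever $\cD$ creates a leaf for a node $v$, this leaf \emph{watches} the following sentinels:
\begin{enumerate}[(i)]\itemsep0pt
\item those with a copy listed in the leaf;
\item for each color, among all sentinels of that color owned by $v$, the lowest whose copies all lie above the window, and the highest whose copies all lie below it.
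\end{enumerate}
We store the watched sentinels and their group addresses in the leaf, and synchronize their groups. If $v$ is a bottom slab, we also synchronize $E_v$.

All but three sentinels of type (i) have all $k$ copies listed: two may be split by the window boundary, and one may be in the course of being deleted. So there are $O(r^2b/k)=\Ot(1)$ of them. There are at most $2h$ sentinels of type (ii). We find them in static sorted arrays, one for each node and color. The extra work per leaf is therefore $\Ot(1)$ I/Os.

\paragraph{Queries.} Given $q$, we first find the lowest segment $s^*$ of $\cX$ above $q$. Let $I$ be the vertical segment from $q$ to $s^*$, without its top point. If $s^*$ does not exist, $I$ is the whole ray. It remains to look for implicit segments that meet $I$.

\begin{lemma}\label{lem:two}
For each color, at most two non-evicted groups have a non-guard that meets $I$.
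\end{lemma}
\begin{proof}
Suppose there are three, and consider the middle one in the total order. Its non-guard crosses the vertical line through $q$. So do the $k$ guards with the same line that reach farthest on the side of $q$. One of them has not been deleted, and hence is in $\cX$. On the vertical line through $q$ it lies between members of the other two groups that meet $I$. Thus it meets $I$, contrary to the choice of $s^*$.
\end{proof}

Only the colors $v_0,\dots,v_{h-1}$ occur on this vertical line, and at most $r$ sentinels of a group cross it. Hence $I$ meets at most $2hrk\le b$ copies in $\cD$, and Lemma~\ref{lem:fixed}(a)--(c) apply. We query $\cD$ for $q$, reading leaves $\gamma_0,\dots,\gamma_h$.

\begin{lemma}\label{lem:watch}
Let $s$ be a non-guard of a non-evicted group $\Gamma$, and suppose that $s$ spans $v_h$ and meets $I$. Then for some $j$, the segment $s$ is local to $v_j$ and $\gamma_j$ watches a sentinel of $\Gamma$.
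\end{lemma}
\begin{proof}
The nodes $v_i$ spanned by $s$ all lie on the same side of its line. So $\Gamma$ has a sentinel $\sigma$ that spans all of them. Let $v_j$ be the node of the path that owns $\sigma$. Since $\sigma$ does not span $v_{j-1}$, neither does $s$, and $s$ is local to $v_j$.

All copies of $\sigma$ were in $\cD$ when $\gamma_j$ was created. If one lies in the window, then $\sigma$ is watched. Otherwise they all lie on one side of the window, say above. Let $\sigma'$ be the watched sentinel of type (ii) of the same color above the window. The window contains $I$, so on the vertical line through $q$, the sentinel $\sigma'$ lies weakly between $s$ and $\sigma$. As $\Gamma$ is contiguous in the total order, $\sigma'$ belongs to $\Gamma$.
\end{proof}

We now select the sentinels whose copies are in $\cD$ and meet $I$. For each color, we also select the watched sentinel nearest below $I$ and the watched sentinel nearest above $I$. We read $E_{v_h}$ and the groups of the selected sentinels. The \emph{candidates} are the following segments, as far as they meet $I$: the members of $E_{v_h}$, and the non-guards spanning $v_h$ in the non-evicted groups read. We discard a candidate if it is marked or if the query in $\cD$ saw a deletion of it. We return the lowest remaining candidate, or $s^*$ if none remains.

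\step{Correctness:} Let $s$ be an implicit segment that meets $I$. If $s$ does not span $v_h$, it is in $E_{v_h}$. Otherwise, by Lemma~\ref{lem:watch}, a sentinel $\sigma$ of its group is watched. If $\sigma$ meets $I$, it is selected. If not, the sentinel of that color selected on the same side of $I$ lies weakly between $s$ and $\sigma$, so it is in the same group. In all cases $s$ is a candidate.

Next, let $s$ be any candidate. There is a $j$ such that $s$ is local to $v_j$ and the list from which we read $s$ was synchronized at the creation of $\gamma_j$. For a group this is Lemma~\ref{lem:watch}, and for $E_{v_h}$ we take $j=h$. If $s$ was deleted before that moment, it is marked. If it was deleted later, the query sees this by Lemma~\ref{lem:fixed}(c). So the discarded candidates are exactly those deleted during the phase. The remaining ones are in $S$ and include all implicit segments meeting $I$, which proves the answer correct.

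\step{Bounding the query cost:} The queries in $\cX$ and $\cD$ take $O(\log_rN)$ I/Os. By Lemma~\ref{lem:two} we then read at most four groups per color and one end list, in $O(h+1)$ I/Os.

\paragraph{Construction and Space Usage.} Initially $\cX$ and $\cD$ hold $O(rkN/B)=O(N/r^a)$ segments. A phase has at most $2U/k$ evictions, each causing $O(B)$ operations. This makes $O(Ur^{a+2})=O(N/r^a)$ operations in total. So both instances have $n=O(N/r^a)$, and also $b|\cT|=O(N/r^a)$. Together with the sorted arrays of sentinels, they use $\Ot(N/r^a)$ words. The hidden exponent does not depend on $a$, and we fix $a$ so that this is $O(N)$. The groups, the end lists and the delivery tree take $O(N)$ words.

\step{Bounding the update cost:} We record the updates of a phase and obtain the next base set by sorting. The static parts are built by sorting and scanning in $\Ot(N/B)$ I/Os. Since $n/b=O(N/B)$, the two instances cost $\Ot(N/B)$ I/Os per phase, including the work for watching. Full delivery buffers cost $\Ot(U/k)=\Ot(N/B)$ I/Os, and so do the synchronizations at evictions. Dividing by $U$ gives $\Ot(r^{2a+2}/B)$ I/Os per update. This is $O(r^c/B)$ for a large enough constant $c$, and Theorem~\ref{thm:main} follows.

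\section{Snapshot Structure}\label{sec:snap}

This section proves Lemma~\ref{lem:fixed}.

\paragraph{Batches.} Batch~$1$ inserts the initial set. Later operations enter a buffer, which is emptied after every $b$ operations. After it has been emptied $j$ times, these $jb$ operations are divided into batches of sizes $2^ib$ according to the binary representation of $j$, with older batches larger. The total number $\ell$ of batches is at most $2+\log n\le r$. The last operation of a batch on a given segment is an \emph{entry} of the batch. Each batch keeps its entries in an array sorted by endpoint $x$-coordinates, with one record per endpoint.

Let $X_t$ be the set after batch $t$. We store a \emph{snapshot} for each $t\le\ell$. Snapshot $t$ is obtained by \emph{applying} batch $t$ to snapshot $t-1$. It may point into earlier snapshots, but never modifies them. When the buffer fills, we merge it with the last few batches as the binary counter prescribes, discard their snapshots, and apply the merged batch. An operation takes part in at most $r$ applications. So the update and space bounds follow from the next lemma, which we prove after describing a snapshot.

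\begin{lemma}\label{lem:batch}
Applying a batch of $m$ operations takes $\Ot(m/b+1)$ I/Os, creates $\Ot(m/b+1)$ leaves, and uses $\Ot(m+b)$ words. For batch~$1$, replace $m$ by $m+b|\cT|$.
\end{lemma}

\paragraph{Cells.} In each snapshot, a node $v$ has a set of \emph{fences}. These are segments that span $v$ and are disjoint within $v$. A fence is in $X$ when it is chosen, but may remain a fence after its deletion. The fences divide $v$ into \emph{cells}, each containing its lower fence. A cell between two fences is \emph{bounded}. An unbounded slab has no fences and is a single cell. Put
\[
g=6rb,\qquad \theta=\frac{b}{12r^3}.
\]
The \emph{objects} of $v$ in snapshot $t$ are the segments of $X_t$ owned by $v$, each of \emph{mass} $1$, and the fences of the parent of $v$ in that snapshot, each of mass $\theta$. All objects span $v$. We maintain two invariants.
\begin{enumerate}[(C1)]\itemsep0pt
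\item In a bounded cell, the objects lying strictly between the two fences throughout $v$ have mass at least $g-3bt\ge3rb$.
\item In any cell, the objects whose reference point is in the cell have mass at most $5gt\le30r^2b$.
\end{enumerate}
Call a segment \emph{compatible} with $X_t$ if it is in $X_t$ or is disjoint from all members of $X_t$.

\begin{lemma}\label{lem:cells}
Suppose that (C1) and (C2) hold for $v$ and its ancestors in snapshot $t$. Then in that snapshot:
\begin{enumerate}[(i)]\itemsep0pt
\item Every bounded cell of $v$ has a \emph{spine}: a segment of $X_t$ that spans $v$ and lies strictly between the fences of the cell.
\item A segment compatible with $X_t$ meets at most one fence within $v$. Its part in $v$ therefore lies in two consecutive cells.
\item A cell of $v$ meets $O(r^5)$ cells of the parent of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If one of the objects in (C1) is an owned segment, it is a spine. Otherwise at least two fences of the parent lie strictly inside the cell. Then so does a bounded cell of the parent, restricted to $v$, and by induction on the depth we can take its spine.

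(ii) A segment meeting two fences meets two consecutive ones. It then meets the spine between them without being equal to it.

(iii) Consider a fence of the parent that meets the cell. Either its reference point is in this cell or an adjacent one, or it passes through an adjacent bounded cell and meets its spine. By (C2) there are at most $90r^2b/\theta=O(r^5)$ fences of the first kind. By (ii) for the parent, there are at most two of the second kind. Since the cell is connected, the claim follows.
\end{proof}

\paragraph{The Data Structure.} In each snapshot, the cells of $v$ are the leaves of a binary search tree $T_v$. We call its nodes \emph{vertices}, to distinguish them from the nodes of $\cT$. An internal vertex stores the separating fence and its number of leaves. The \emph{window} of a cell is its union with the next two cells on either side, as far as they exist. The \emph{date} of a leaf is the number of the batch that created it.

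Every edge of $T_v$ carries a \emph{log}, which is a list of entries labelled with their batch numbers. So does an additional edge above the root, the \emph{stem}. A segment is \emph{resident} at $v$ if $v$ owns it, or if $v$ is a bottom slab and the segment is local to $v$. For a leaf of date $\tau$ in snapshot $t$, we maintain:
\begin{enumerate}[(T1)]\itemsep0pt
\item The cells of its window are the same in snapshots $\tau,\dots,t$. The leaf stores its window and lists the residents in $X_\tau$ whose reference point is in the window.
\item The logs on the path from the stem to the leaf hold only entries local to $v$ from batches $\tau+1,\dots,t$. They hold fewer than $b$ entries of each such batch, including all local entries whose reference point is in the window.
\end{enumerate}
By (C2) and the assumption on bottom slabs, a leaf lists $O(r^2b)$ segments. We will see that $T_v$ has height $O(r^2)$. Replaying the logs on the list of a leaf thus gives, in $\Ot(1)$ I/Os, the residents in $X_t$ with reference point in its window. Following the proof of Lemma~\ref{lem:cells}(i), we can also find a spine in $\Ot(1)$ I/Os.

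\step{Links.} Let $\gamma$ be a leaf of $T_v$ with date $\tau$, and let $v'$ be a child of $v$. The cells of $v'$ \emph{in snapshot $\tau$} that meet $\gamma$ form an interval. This interval is the disjoint union of $O(r^2)$ subtrees of $T_{v'}$ in that snapshot. The leaf $\gamma$ has a \emph{link} to the root of each. A link is labelled with the slab $v'$, the fences bounding the subtree, and the logs on the path from the stem to the subtree. Links are never changed afterwards.

\step{Weights.} The tree edges and links of all $\ell$ snapshots form a directed acyclic graph. The \emph{weight} $w(z)$ of a vertex $z$ is the number of paths from $z$ to leaves of bottom slabs. It is fixed when $z$ is created.

\begin{lemma}\label{lem:weight}
Every weight is at most $N^{O(1)}$.
\end{lemma}
\begin{proof}
A path from $z$ is determined by its sequence of at most $h+1$ leaves. We count these sequences backwards. There are $N^{O(1)}$ choices for the last leaf. Given a leaf $\gamma'$, there are at most $r$ choices for the date $\tau$ of its predecessor $\gamma$. Both $\gamma$ and $\gamma'$ are cells of snapshot $\tau$, and they meet. By Lemma~\ref{lem:cells}(iii), this leaves $O(r^5)$ choices for $\gamma$. The total is $N^{O(1)}\cdot O(r^6)^h=N^{O(1)}$.
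\end{proof}

\step{Tables.} The \emph{table} of a leaf holds its stored data and its labelled links. The table of an internal vertex $z$ is a copy of the top part of its subtree: the vertices of weight greater than $w(z)/r$ and their children, with their fences, logs and addresses. At most $r$ vertices per depth have such a weight. The logs on any path within one tree have at most $rb$ entries in total, and a leaf has $O(r^4)$ links. Every table therefore has $O(r^5b)=O(B)$ words, and can be built in $\Ot(1)$ I/Os.

\paragraph{Queries.} We read the buffer, and start at the stem of the root slab in snapshot $\ell$. At an internal vertex, we follow $q$ through its table as far as possible. At a leaf, we follow the link whose region contains $q$. We stop at a leaf of a bottom slab. Along the way we collect the logs on the edges and links used, and the lists of the leaves visited. These $O(r^3b)$ words fit in memory.

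We declare a segment \emph{present} if the most recent operation on it that we have seen is an insertion. If we have seen no operation on it, we declare it present if a visited leaf lists it. Appendix~\ref{app} proves that this is correct for all segments meeting $I$, and establishes Lemma~\ref{lem:fixed}(a)--(c). For ray shooting, we return the lowest segment above $q$ that is declared present. To see that this is correct, let $I$ run from $q$ up to and including the true answer, or be the whole ray if there is none.

\step{Bounding the query cost:} Weights never increase along the path. Reading the table of an internal vertex either takes us to a leaf or divides the weight by at least $r$. We visit $h+1$ leaves. By Lemma~\ref{lem:weight}, we read $O(h+\log_rN)=O(\log_rN)$ tables.

\paragraph{Insertions and Deletions.} We now apply batch $t$. The \emph{changes} of a node $v$ are the entries of this batch local to $v$, each of mass $1$, and the fences that this batch adds to or removes from the parent, each of mass $\theta$. Let $\mu_v$ be their total mass. A cell of snapshot $t-1$ is \emph{hit} if the changes with reference point in it have mass at least $b$. In batch~$1$ all nodes are \emph{fresh}. A fresh node is treated as a single hit cell, and all its leaves are created anew.

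Steps 1 and 2 proceed down $\cT$, and Step 3 proceeds up.

\step{Step 1: fences.} Consider a maximal run of consecutive hit cells. Call the non-hit cells directly below and above it its \emph{flanks}. Take the objects of snapshot $t$ with reference point in the run, ordered by reference point. Call a segment \emph{eligible} if it is an owned segment among them, or if it is the spine found for a parent cell between two consecutive parent fences among them. Eligible segments are in $X_t$, so they are disjoint.

Scan upwards. Pick an eligible segment whenever the objects strictly below it, and not below the previous pick, have mass at least $g$. Between consecutive eligible segments there is at most one parent fence, and the same holds before the first and after the last. So the picks cut the objects into parts of mass at most $g+1+\theta\le2g$, and all parts but the highest have mass at least $g$.

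If there is a pick, the picks replace all fences of the run, including its two outer fences. The lowest and highest parts then join the flanks. If there is no pick, we remove all fences of the run except its lower boundary, and the only part joins the upper flank. Where a flank does not exist, the part becomes an unbounded cell.

We check the invariants. A new fence meets no owned segment of $X_t$ other than itself. By Lemma~\ref{lem:cells}(ii) for the parent, it meets at most one parent fence. So a cell between two consecutive picks of a run has mass at least $g-1-2\theta\ge g-3b$ strictly inside. Of the mass strictly inside a non-hit bounded cell, less than $b$ disappears through changes, and at most $2\theta$ is met by new fences. This gives (C1). It also shows that consecutive fences are disjoint, since an object lies strictly between them. A non-hit cell gains mass less than $b$ through changes and at most $2g$ from each side. This is at most $5g$ in total, which gives (C2).

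\step{Step 2: the search tree.} For a vertex of the old tree $T_v$, consider the changes whose reference point lies in one of its cells or in one of the next three cells on either side. The vertex is \emph{quiet} if these changes have mass less than $b$. Descendants of quiet vertices are quiet. Step~1 alters only hit cells and their neighbors, so it leaves the window of a quiet leaf unchanged.

We reuse the maximal quiet subtrees, and create a leaf of date $t$ for every other cell of the new partition. The new tree is a balanced binary tree on this sequence of subtrees and leaves. The edge into a reused subtree receives the logs on the old path from the stem to that subtree, together with the fewer than $b$ entries among the changes considered for its root. All other new edges have empty logs. This preserves (T2). The height grows by $O(\log N)$ per batch, so it stays $O(r^2)$.

The windows of the new leaves are covered by the windows of the old non-quiet leaves. We replay the logs and the new batch on those old leaves, sort the resulting residents, and distribute them to the new leaves. This gives (T1). The same replay, done beforehand, supplies the owned segments needed in Step~1.

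\step{Step 3: links and tables.} We compute the links, weights and tables of all new vertices. The interval of cells of a child that meet a given leaf is found by two searches in the tree of that child.

\step{Bounding the update cost:} A node $v$ that is not fresh has at most $\mu_v/b$ hit cells. So it loses at most $2\mu_v/b$ fences, and by (C2) it gains at most $(5gr\mu_v/b+\mu_v)/g$. Together these are at most $6r\mu_v/b$ fence changes. In batch~$1$ a node gains at most $\mu_v/g$ fences, so the same bound holds. The fence changes contribute mass at most $r^2\theta\cdot6r\mu_v/b=\mu_v/2$ to all children of $v$ together. Hence
\begin{equation}\label{eq:mass}
\sum_v\mu_v\le m(2r^2h+1)+\frac12\sum_v\mu_v,
\qquad\text{so}\qquad \sum_v\mu_v=\Ot(m).
\end{equation}

We find the non-quiet vertices of $T_v$ from the top down, passing to each vertex its list of changes. A change is in at most seven lists per depth. So there are $\Ot(\mu_v/b)$ non-quiet vertices, and $\Ot(1+\mu_v/b)$ new vertices. Each step spends $\Ot(1)$ I/Os per such vertex and per parent fence involved, and sorts or scans $\Ot(\mu_v+b)$ segments. Given its changes, $v$ is therefore processed in $\Ot(1+\mu_v/b)$ I/Os and $\Ot(\mu_v+b)$ words.

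We cannot afford to process every node. We \emph{visit} only the root, the fresh nodes, and the children of nodes $u$ with $\mu_u\ge b$. The entries local to a visited node are found by scanning the range of its parent in the sorted array of the batch.

If $u$ is not fresh and $\mu_u<b$, then its fences do not change, and its non-fresh children also have change mass less than $b$. So at an unvisited node the whole tree is quiet, and Step~2 would only append the local entries to the stem log. We do not store these entries. The parent contains fewer than $2b$ endpoints of the batch, so they can be recovered from the sorted array in $\Ot(1)$ I/Os when a batch application needs them. Each batch keeps a sorted directory of its visited nodes, and the tree of a node is found in the latest directory that lists it. Queries need neither mechanism, because a link carries its complete logs.

By~\eqref{eq:mass}, a batch other than the first visits $\Ot(m/b+1)$ nodes. Summing the costs over the visited nodes proves Lemma~\ref{lem:batch}, and with it the bounds in Lemma~\ref{lem:fixed}.

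\section{Counting the Restructuring Cost}\label{sec:restructure}

To prove Theorem~\ref{thm:snap}, we let each snapshot have its own slab tree.

\paragraph{The Slab Tree of a Snapshot.} Let $h\ge1$ be minimal with $br^h>2n$. For $0\le j\le h$, each batch places a vertical \emph{wall of height $j$} through every $(br^j)$-th endpoint in its sorted array. A wall of height $j$ is thus also a wall of every smaller height. In snapshot $t$, the nodes of height $j$, that is, of depth $h-j$, are the slabs between consecutive walls of height $j$ from batches $1,\dots,t$.

From each batch, a node of height $j$ contains fewer than $br^j$ endpoints and fewer than $r^{j-j'}$ walls of height $j'\le j$. Hence it has at most $r^{j-j'+1}$ descendants of height $j'$. In particular, the degree is at most $r^2$. Every segment of $X_t$ has an entry in one of these batches, so a bottom slab contains fewer than $rb$ endpoints of $X_t$. This bounds the lists of new leaves, which is the only use of the assumption in Lemma~\ref{lem:fixed}. We need not store the tree: the parent and the children of a node can be found from the sorted arrays in $\Ot(1)$ I/Os.

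\paragraph{Fresh Nodes.} For $t>1$, a node is fresh if it or one of its ancestors is not a slab of the same height in snapshot $t-1$. Any other node has the same ancestors as before and is treated as in Section~\ref{sec:snap}. Inequality~\eqref{eq:mass} holds with the sums restricted to these other nodes.

A fresh node is built from scratch. Old leaves of its parent keep their links into the former children, which still exist in earlier snapshots. Consequently, on any search path, each node is a child of the previous one in the snapshot in which the link was made. It also has the same ancestors in all earlier snapshots back to the date of its leaf on the path. The proofs of Lemma~\ref{lem:weight} and of Appendix~\ref{app} use nothing more about the tree.

\step{Bounding the restructuring cost:} The parent of a node of height $j$ contains at most $br^{j+2}$ endpoints from all batches. This also bounds the number of segments of $X_t$ local to the node. We claim that the node has at most $r^{j+1}$ cells. The root has one cell. For any other node, (C1) and induction bound the number of cells by
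\[
2+\frac{br^{j+2}+\theta r^{j+2}}{3rb}\le r^{j+1}.
\]
We obtain the segments of $X_t$ local to a fresh node by scanning the range of its parent in all sorted arrays and keeping the latest entry of each segment. So a fresh node of height $j$ is built in $\Ot(r^j)$ I/Os and $\Ot(br^j)$ words.

A batch of $m$ operations has at most $2m/(br^j)$ walls of height $j$. Every topmost fresh node of height $j$ has one of them as a side. The fresh nodes therefore cost
\[
\sum_{j}\frac{4m}{br^j}\sum_{j'\le j}r^{j-j'+1}\cdot\Ot(r^{j'})=\Ot(m/b)
\]
I/Os, and likewise $\Ot(m)$ words. The tree of snapshot~$1$ has $O(n/b+h)$ nodes. Thus Lemma~\ref{lem:batch} continues to hold, and Theorem~\ref{thm:snap} follows.

\section{Concluding Remarks}

Once an update may cost $\log^{c}N/B$ I/Os and $B\ge\log^cN$, vertical ray shooting has the same update--query trade-off as a comparison-based dictionary. This confirms the conjecture of~\cite{IKK19} for $B\ge(2\log N)^{c/\epsilon}$. We have made no attempt to minimize $c$.

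Our method does not reach smaller blocks. It handles an update once for every batch size, every level of the slab tree and every level of a search tree, and the factor $B^\epsilon$ has to absorb this work. For constant $B$ the conjectured bounds are those of~\cite{N21}. The range in between remains open, as does a worst-case version of our update bound.

\appendix
\section{Queries in the Snapshot Structure}\label{app}

We prove Lemma~\ref{lem:fixed}(a)--(c). Let the query visit leaves $\gamma_0,\dots,\gamma_h$ of nodes $v_0,\dots,v_h$. Let $\tau_i$ be the date of $\gamma_i$, and put $\tau_{-1}=\ell$. The search in $v_i$ takes place in snapshot $\tau_{i-1}$, so $\tau_{-1}\ge\tau_0\ge\dots\ge\tau_h$. In $v_i$ the query collects exactly the logs on the path from the stem to $\gamma_i$ in that snapshot. Recall that $I$ goes up from $q$ and meets at most $b$ segments of the current set $X$.

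\begin{lemma}\label{lem:query}
For $0\le i\le h$ the following hold.
\begin{enumerate}[(1)]\itemsep0pt
\item $I$ meets at most $(2+\ell-\tau_{i-1})b$ segments of $X_{\tau_{i-1}}$ that are local to $v_i$.
\item In each of the snapshots $\tau_i,\dots,\tau_{i-1}$, the set $I$ lies in the union of $\gamma_i$ and the next cell above it.
\item Let $\tau_i<t\le\tau_{i-1}$. The query collects every entry of batch $t$ whose segment is local to $v_i$, meets $I$, and is compatible with $X_{t-1}$ or with $X_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$.

\step{Induction Base:} The buffer holds fewer than $b$ operations, so $I$ meets at most $2b$ segments of $X_\ell$. This is (1) for $i=0$.

\step{Inductive Step:} Assume (1) for $i$, and (2) for $i-1$ if $i>0$. In snapshot $\tau_{i-1}$, the set $I$ meets at most $(r+1)b$ segments owned by $v_i$ and at most one fence of the parent. So it meets objects of total mass at most $(r+1)b+\theta<3rb$. If $I$ met two fences of $v_i$, it would meet every object strictly inside some bounded cell, contradicting (C1). Since $q\in\gamma_i$, this proves (2) in snapshot $\tau_{i-1}$. By (T1) it holds in the other snapshots too.

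Let $s$ be a segment as in (3). Apply Lemma~\ref{lem:cells}(ii) in the snapshot, $t-1$ or $t$, with whose set $s$ is compatible. The reference point of $s$ is at most one cell away from the point where $s$ meets $I$. By (2) it lies in the window of $\gamma_i$. Now (T2) gives (3).

Finally, let $i<h$. Consider a segment of $X_{\tau_i}$ that meets $I$ and is local to $v_{i+1}$, and hence to $v_i$. Either it is in $X_{\tau_{i-1}}$ and is counted in (1), or it is in $X_{t-1}\setminus X_t$ for some $\tau_i<t\le\tau_{i-1}$. In the second case its entry is in the logs on the path to $\gamma_i$, as just shown. By (T2) there are at most $(\tau_{i-1}-\tau_i)b$ such entries. This proves (1) for $i+1$.
\end{proof}

Part (a) of Lemma~\ref{lem:fixed} follows from (2).

For (b), let $s$ meet $I$, and let $j$ be the last index such that $s$ is local to $v_j$. Then $v_j$ is the only node of the path at which $s$ is resident. If $s\in X_{\tau_j}$, its reference point is in the window of $\gamma_j$, by (2) and Lemma~\ref{lem:cells}(ii). So a visited leaf lists $s$ if and only if $s\in X_{\tau_j}$.

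The intervals $(\tau_i,\tau_{i-1}]$ with $i\le j$ cover all batches after $\tau_j$, and $s$ is local to each of these $v_i$. If such a batch $t$ changes the membership of $s$, then $s$ is in $X_{t-1}$ or in $X_t$, and (3) shows that its entry is collected. By (T2), no entry on $s$ from an earlier batch is collected. The query also reads the whole buffer. Therefore the most recent operation on $s$ that the query sees gives the current membership of $s$. If it sees none, the list of $\gamma_j$ does.

For (c), a deletion issued after the creation of $\gamma_i$ is in the buffer or in a batch $t>\tau_i$. The buffer is read. In the second case, $\tau_{i'}<t\le\tau_{i'-1}$ for some $i'\le i$. The segment $s$ is local to $v_{i'}$ and compatible with $X_t$, so its entry is collected by (3). This entry is a deletion, since $s$ was never in $X$. \qed

\end{document}
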